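\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{main}{Theorem 1}
\numberwithin{equation}{section}

\newcommand{\Kb}{{\overline K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cl}{Cl}

\title[An elementary proof of the Szpiro--Tucker theorem]
{An Elementary Proof of the Szpiro--Tucker Theorem for Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

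\begin{abstract}
  The finiteness theorem of Szpiro and Tucker for rational functions
  with critically good reduction is deduced from the classical
  theorems of Hermite and Northcott, by means of one residue
  computation and the pigeonhole principle.  No result on binary
  forms, unit equations, or schemes of morphisms is assumed.
\end{abstract}
\maketitle

\section{Introduction}

Shafarevich (\cite{Sha}) showed that an elliptic curve over a given
number field is determined, up to finitely many possibilities, by its
set of primes of bad reduction, and Faltings (\cite{Faltings})
extended this to abelian varieties.  In 2006, Szpiro and Tucker
(\cite{ST}) found a counterpart for rational functions.  Their notion
of good reduction asks that neither the ramification points nor the
branch points collide modulo a prime.  Their proof, like the later
ones known to us, quotes a substantial Diophantine finiteness theorem.
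Here we give a short proof that needs only basic algebraic number
theory.

Throughout, $K$ is a number field, $S$ is a finite set of finite
places of $K$, and $\fo_S$ is the ring of $S$-integers.  We fix an
isomorphism $g$ from $\bP^1_K$ to the generic fiber of $\bP^1_{\fo_S}$
and use it to transport the standard coordinates to $\bP^1_K$.  By a
\emph{place outside $S$} we mean a finite place $v$ of $\Kb$ that does
not lie over $S$.  We write $\cO_v \subset \Kb$ for its valuation ring
and put $\fo_v = \cO_v \cap K$.  Every point of $\bP^1(\Kb)$ is
represented by a vector in $\cO_v^2$ that is \emph{primitive}, meaning
that one of its entries is a unit.  Reducing this vector gives the
reduction of the point at $v$.

\begin{defn}
  A subset of $\bP^1(\Kb)$ is {\bf $S$-good} if its points have
  pairwise distinct reductions at every place outside $S$.  A morphism
  $\varphi: \bP^1_K \to \bP^1_K$ of degree at least two has {\bf
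  critically good reduction} outside $S$ if its ramification points
  form an $S$-good set and so do their images under $\varphi$.
\end{defn}

Both sets are stable under $\Gal(\Kb/K)$, so it is equivalent to test
a single extension to $\Kb$ of each place of $K$, as is done in
\cite{ST}.  Two morphisms $\varphi$ and $\psi$ are {\bf
$g$-equivalent} if $\psi = \sigma \varphi \gamma^{-1}$ for some
$\sigma, \gamma \in \Aut(\bP^1_{\fo_S})$, acting on $\bP^1_K$ through
$g$.  The theorem of Szpiro and Tucker reads as follows.

\begin{main}
  Fix $K$, $S$, $g$, and an integer $n \geq 2$.  The morphisms
  $\bP^1_K \to \bP^1_K$ of degree $n$ with at least three ramification
  points and with critically good reduction outside $S$ fall into
  finitely many $g$-equivalence classes.
\end{main}

The proof has two steps.  In Section~\ref{residues}, we use the
residue theorem to show that $u$ and $1-u$ are both $S$-units for only
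finitely many $u$ in a given number field.  In Section~\ref{hermite},
we attach to each map a list consisting of its ramification indices,
some cross-ratios, and a permutation action of a Galois group.  Only
finitely many lists occur, and two maps with the same list are
$g$-equivalent.  Section~\ref{earlier} describes earlier work and is
not used in the proof.

\section{Connections with earlier proofs}\label{earlier}

The proof in \cite{ST} rests on the finiteness theorem for binary
forms of given discriminant, due to Birch--Merriman and
Evertse--Gy\H{o}ry (\cite{BM, EG}), and on Mori's description of the
tangent space to a scheme of morphisms (\cite{Mori}).  The former rests
in turn on Hermite's theorem and on the Siegel--Mahler theorem on the
unit equation.  In their version of Theorem 1 for conjugacy classes,
Szpiro and West (\cite{SW}) apply these two results directly to
cross-ratios, but they retain Mori's theorem.

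The simplest earlier approach that we know, and the closest to ours,
is that of Silverman (\cite[Section 3]{Sil}), which Juul, Krieger,
Looper, and Mavraki (\cite{JKLM}) extended to $\bP^N$.  It is also
written for conjugacy classes, and it gives Theorem 1 when applied to
the source and the target separately.  One first proves that there are
finitely many orbits of Galois-stable $S$-good sets of given size.
This is done by classifying the sets over a common splitting field,
with the Siegel--Mahler theorem as an input, and then using cocycles
to count the orbits over $K$ that merge over that field.  Finally one
counts the maps that belong to each set.

Section~\ref{hermite} owes its ingredients to these papers.
Proposition~\ref{three} is a form of Silverman's sublemma on three
points.  Proposition~\ref{rigid} is the uniqueness principle behind his
bound $2n+1$, with a proof like the one in \cite{JKLM}.  Our use of the
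Galois action is a direct form of his cocycle argument (see also
\cite{Petsche}).  The saving in that section comes from comparing two
maps at once.  We never classify sets or forms over either field, we do
not count twists, and we do not enlarge $S$.

The larger saving is in the Diophantine input.  Theorem 1 implies
Shafarevich's theorem (\cite[Section 2]{ST}), which implies the
Siegel--Mahler theorem by way of the Legendre family (see
\cite{Pasten}).  So any complete proof of Theorem 1 also proves the
Siegel--Mahler theorem, and most of the work in the arguments above
lies behind that citation.  The theorem can be proved by the
Thue--Siegel method, by linear forms in logarithms, by $p$-adic period
maps (\cite{LV}), or, as Pasten has recently shown, by modular curves
and $p$-divisible groups (\cite{Pasten}).  The most elementary proof
that we know is that of Beukers and Schlickewei (\cite{BS}; see also
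\cite[Chapter 5]{BG}), and Section~\ref{residues} follows their
strategy.  Proposition~\ref{gap} is their key height inequality, with
different constants, and the idea of applying it to two solutions that
point in nearly the same direction is also theirs.  They derive the
inequality from a family of hypergeometric polynomials.  We read off
the necessary identities, their independence, and their size from the
residues of a rational function, a device that goes back to Hermite's
work on the exponential function.  Since we need finiteness but not
their uniform bound, we can also do without lower bounds for small
heights, a second gap principle, and Dirichlet's unit theorem.

\section{Finiteness theorems and residues}\label{residues}

Let $L$ be a number field.  For a place $w$ of $L$, let $\|\cdot\|_w$
be the extension of the usual real or $p$-adic absolute value, raised
to the power $[L_w:\mathbb{Q}_w]/[L:\mathbb{Q}]$.  The height of a
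nonzero vector $a \in L^3$ is
$$ h(a) = \sum_w \log \max_i \|a_i\|_w. $$
By the product formula it depends only on the corresponding point of
$\bP^2(L)$.  Northcott's theorem says that $\bP^2(L)$ has finitely many
points of height below any given bound (see \cite[Theorem 1.6.8]{BG}).

We use two immediate consequences of the triangle inequality.  First, a
nonzero cross product satisfies $h(a \times b) \leq h(a) + h(b) + \log
2$.  Second, suppose that each coordinate of $b \neq 0$ is the value at
$x$ of a form of degree $d$ with integer coefficients whose absolute
values add up to at most $C$.  Then $h(b) \leq d\,h(x) + \log C$.

\begin{proposition}\label{gap}
  Let $x \in (L^*)^3$ satisfy $x_1 + x_2 + x_3 = 0$, and let $m \geq
  2$ be an integer.  If $a \in L^3$ is nonzero and $\sum_i a_i
  x_i^{2m} = 0$, then
  $$ h(a) \geq (m-2)\, h(x) - m \log 8. $$
\end{proposition}

\begin{proof}
  Choose $t_1, t_2, t_3 \in L$ with $x = (t_2 - t_3,\, t_3 - t_1,\,
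  t_1 - t_2)$, and put $f = (t-t_1)(t-t_2)(t-t_3)$.  For $\ell \in
  L[t]$ of degree at most one, define $b(\ell) \in L^3$ by
  $$ b_i(\ell) = \left( \frac{x_1 x_2 x_3}{x_i} \right)^{2m}
     \Res_{t = t_i} \frac{\ell}{f^m}. $$
  The function $\ell/f^m$ vanishes at infinity to order at least
  $3m-1$, so its three residues add up to zero.  That is, $\sum_i
  b_i(\ell)\, x_i^{2m} = 0$.

  The linear map $\ell \mapsto b(\ell)$ is injective.  Indeed, if all
  three residues vanish, then integrating the partial fraction
  expansion gives $\ell/f^m = (W/f^{m-1})'$ for a polynomial $W$ of
  degree less than $3m-3$.  If $W$ were nonzero, this derivative would
  vanish at infinity to order exactly $3m - 2 - \deg W$, which is less
  than $3m-1$.  Hence $W = 0$ and $\ell = 0$.

  We may therefore choose $\ell \in \{t - t_1,\, t - t_2\}$ so that $b
  = b(\ell)$ is not a multiple of $a$.  Then $\ell/f^m = \prod_i
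  (t-t_i)^{-k_i}$, where $1 \leq k_i \leq m$ and $\sum_i k_i = 3m-1$.
  The residue at $t_1$ is the coefficient of $s^{k_1 - 1}$ in
  $(x_3+s)^{-k_2}(-x_2+s)^{-k_3}$, so
  $$ b_1 = \sum_{p + q = k_1 - 1} \binom{-k_2}{p} \binom{-k_3}{q}\,
     x_3^{2m - k_2 - p}\, (-x_2)^{2m - k_3 - q}. $$
  This is a form of degree $m+2$ with integer coefficients.  The
  products of binomial coefficients all have sign $(-1)^{k_1-1}$, so by
  Vandermonde's identity their absolute values add up to
  $$ \left| \binom{-k_2-k_3}{k_1-1} \right| = \binom{3m-3}{k_1-1}
     \leq 8^{m-1}. $$
  Permuting the indices cyclically gives the same for $b_2$ and $b_3$.
  Thus $h(b) \leq (m+2)h(x) + (m-1) \log 8$.

  Finally, $(x_1^{2m}, x_2^{2m}, x_3^{2m})$ is orthogonal to the
  independent vectors $a$ and $b$, so it is proportional to $a \times
  b$.  It follows that
  $$ 2m\, h(x) = h(a \times b) \leq h(a) + (m+2)h(x) + m \log 8, $$
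  which is the stated inequality.
\end{proof}

Let $T$ be a finite set of places of $L$ that contains the infinite
ones.  A \emph{$T$-unit} is an element $u \in L$ with $\|u\|_w = 1$ for
all $w \notin T$.  We can now prove the theorem of Siegel and Mahler.

\begin{theorem}\label{unit}
  There are only finitely many $u \in L$ such that $u$ and $1-u$ are
  both $T$-units.
\end{theorem}

\begin{proof}
  For each such $u$, call $x = (u, 1-u, -1)$ a solution.  For any
  triple $a$ of $T$-units, put
  $$ \lambda(a) = (\log \|a_i\|_w)_{1 \leq i \leq 3,\ w \in T}
     \in \bR^{3|T|}, $$
  and let $|\cdot|$ denote the $\ell^1$-norm on this space.  Then $h(a)
  \leq |\lambda(a)|$.  If $x$ is a solution, the product formula gives
  $$ |\lambda(x)| = 2 \sum_{i=1}^2 \sum_{w \in T}
     \log \max(1, \|x_i\|_w) \leq 4 h(x). $$

  Suppose that there are infinitely many solutions.  By Northcott's
  theorem, infinitely many have $h(x) > \log 64$.  Their vectors $\mu(x)
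  = \lambda(x)/h(x)$ lie in the ball of radius $4$, which is a finite
  union of sets of diameter at most $1/4$.  So there is an infinite
  family of such solutions on which $\mu$ varies by at most $1/4$.  Fix
  $x$ in this family, and for any $y$ in the family write
  $$ h(y) = (2m + \theta)\, h(x), \qquad m \in \mathbb{Z}, \quad
     0 \leq \theta < 2. $$
  By Northcott's theorem again, $m$ takes arbitrarily large values.

  The $T$-units $a_i = y_i / x_i^{2m}$ satisfy $\sum_i a_i x_i^{2m} =
  0$, and
  $$ h(a) \leq |\lambda(y) - 2m \lambda(x)|
     = h(x)\, \bigl| 2m (\mu(y) - \mu(x)) + \theta \mu(y) \bigr|
     \leq \left( \frac{m}{2} + 8 \right) h(x). $$
  For $m \geq 2$, Proposition~\ref{gap} now gives $(m/2 - 10)\, h(x)
  \leq m \log 8$.  Letting $m$ tend to infinity, we obtain $h(x) \leq
  \log 64$, a contradiction.
\end{proof}

\section{Applying a result of Hermite}\label{hermite}

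The other classical finiteness theorem that we need is the following.

\begin{theorem}\label{HM}
  {\rm (Hermite; see \cite[Theorem III.2.13]{Neukirch}.)}  Inside
  $\Kb$, there are only finitely many extensions of $K$ of given degree
  that are unramified at all finite places not in $S$.
\end{theorem}

We also need two simple facts about the projective line.

\begin{proposition}\label{three}
  Let $P_1, P_2, P_3$ be distinct points of an $S$-good set $\cU$, let
  $\alpha \in \PGL_2(\Kb)$ send them to $0, 1, \infty$, and let $v$ be
  a place outside $S$.  Then $\alpha$ is represented by a matrix in
  $\GL_2(\cO_v)$.  For every other point $P \in \cU$, both $\alpha(P)$
  and $1 - \alpha(P)$ are units of $\cO_v$.
\end{proposition}

\begin{proof}
  Represent $P_i$ by a primitive vector $p_i$.  Since the three
  reductions are distinct, $p_1$ and $p_3$ form a basis of $\cO_v^2$,
  and $p_2 = c p_1 + d p_3$ for some units $c$ and $d$.  The matrix with
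  columns $d p_3$ and $c p_1$ lies in $\GL_2(\cO_v)$ and represents
  $\alpha^{-1}$.  Hence $\alpha$ preserves distinctness of reductions,
  and $\alpha(P)$ reduces to none of $0, 1, \infty$.
\end{proof}

\begin{proposition}\label{rigid}
  Let $\varphi_1$ and $\varphi_2$ be self-maps of $\bP^1_{\Kb}$ of
  degree $n$, and let $P_1, \dots, P_r$ be distinct points.  Suppose
  that at each $P_i$ the two maps have the same value and the same
  ramification index $e_i$.  If $\sum_i e_i > 2n$, then $\varphi_1 =
  \varphi_2$.
\end{proposition}

\begin{proof}
  After a change of coordinate on the target, we may assume that all the
  values $\varphi_1(P_i)$ are finite.  Counted with multiplicity, the
  rational function $\varphi_1 - \varphi_2$ then has at least $\sum_i
  e_i$ zeros and at most $2n$ poles.  It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem 1]
  Let $\varphi$ be a map as in the theorem.  Denote its ramification
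  points by $P_1, \dots, P_r$, their ramification indices by $e_i$, and
  their images by $Q_i = \varphi(P_i)$.  The Riemann--Hurwitz formula
  $\sum_i (e_i - 1) = 2n-2$ shows that $r \leq 2n-2$ and, since $r \geq
  3$, that
  \begin{equation}\label{RH}
    \sum_i e_i = 2n - 2 + r > 2n.
  \end{equation}
  The indices in any one fiber add up to $n$, so at least three of the
  $Q_i$ are distinct.  We number the points so that $Q_1, Q_2, Q_3$ are
  distinct.

  The field $K(P_1, \dots, P_r)$ is Galois over $K$, and its Galois
  group permutes the $P_i$ faithfully, so its degree is at most
  $(2n-2)!$.  An element of an inertia group at a place outside $S$ does
  not change the reduction of any $P_i$.  As these reductions are
  distinct, it fixes every $P_i$ and is trivial.  By Theorem~\ref{HM},
  there is thus a finite Galois extension $L/K$, independent of
  $\varphi$, over which all the $P_i$ and $Q_i$ are defined.  Let $T$
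  consist of the infinite places of $L$ and those above $S$.  By
  Theorem~\ref{unit}, the set
  $$ \cY = \{0, 1, \infty\} \cup
     \{ u \in L \mid \text{$u$ and $1-u$ are $T$-units} \} $$
  is finite.

  Let $\alpha, \beta \in \PGL_2(L)$ send $(P_1, P_2, P_3)$ and $(Q_1,
  Q_2, Q_3)$, respectively, to $(0, 1, \infty)$.  By
  Proposition~\ref{three}, all the points $\alpha(P_i)$ and $\beta(Q_i)$
  lie in $\cY$.  Let $\rho$ be the action of $\Gal(L/K)$ on $\{1, \dots,
  r\}$ given by $\tau P_i = P_{\rho(\tau) i}$.  Since $\varphi$ is
  defined over $K$, we also have $\tau Q_i = Q_{\rho(\tau) i}$.  There
  are finitely many possibilities for the list
  $$ \Bigl( r,\ \rho,\
     \bigl( e_i,\, \alpha(P_i),\, \beta(Q_i) \bigr)_{1 \leq i \leq r}
     \Bigr), $$
  so it suffices to show that two maps with the same list are
  $g$-equivalent.

  Let $\psi$ have the same list as $\varphi$, and let $P_i', Q_i',
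  \alpha', \beta'$ be the objects attached to $\psi$.  Put $\gamma =
  (\alpha')^{-1} \alpha$ and $\sigma = (\beta')^{-1} \beta$, so that
  $\gamma(P_i) = P_i'$ and $\sigma(Q_i) = Q_i'$ for all $i$.  Both
  $\psi$ and $\sigma \varphi \gamma^{-1}$ send $P_i'$ to $Q_i'$ with
  ramification index $e_i$.  By \eqref{RH} and Proposition~\ref{rigid},
  $$ \psi = \sigma \varphi \gamma^{-1}. $$

  It remains to see that $\gamma$ and $\sigma$ lie in
  $\Aut(\bP^1_{\fo_S})$.  For $\tau \in \Gal(L/K)$, the conjugate
  $\gamma^\tau$ satisfies
  $$ \gamma^\tau(\tau P_i) = \tau P_i' = P'_{\rho(\tau) i}
     = \gamma(\tau P_i). $$
  So $\gamma^\tau$ and $\gamma$ agree at three distinct points and are
  equal.  A matrix $M$ for $\gamma$ with one entry equal to $1$ therefore
  has all its entries in $K$.  For each place $v$ outside $S$,
  Proposition~\ref{three}, applied to $\alpha$ and $\alpha'$, shows that
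  $M$ is a scalar multiple of a matrix in $\GL_2(\cO_v)$.  Dividing $M$
  by an entry of largest absolute value at $v$, we see that
  \begin{equation}\label{local}
    M \in K^* \cdot \GL_2(\fo_v)
    \quad \text{for every place $v$ outside $S$.}
  \end{equation}
  Thus $\gamma$ extends to an automorphism of the projective line over a
  neighborhood of each point of $\Spec \fo_S$.  These extensions agree on
  the generic fiber, so they glue to an element of
  $\Aut(\bP^1_{\fo_S})$.  The same argument, with the $Q_i$ in place of
  the $P_i$, applies to $\sigma$.
\end{proof}

\section{Variants of Theorem 1}

\subsection{Equivalence by integral matrices}
In \cite{ST}, the group $\Aut(\bP^1_{\fo_S})$ is identified with
$\Gamma_0 = \GL_2(\fo_S)/\fo_S^*$.  When $\fo_S$ is not a principal
ideal domain, $\Gamma_0$ can be a proper subgroup.  Theorem 1 also holds
for the finer equivalence relation that it defines.

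To see this, let $\Gamma \subseteq \PGL_2(K)$ be the group of
transformations whose matrices satisfy \eqref{local}.  We have shown
that our maps lie in finitely many orbits of $\Gamma \times \Gamma$, so
it is enough to check that $\Gamma_0$ has finite index in $\Gamma$.  Let
$I(M)$ be the fractional ideal of $\fo_S$ generated by the entries of
$M$.  If $M \in c \cdot \GL_2(\fo_v)$, then $I(M) \fo_v = c\, \fo_v$.
Hence the class of $I(M)$ defines a homomorphism from $\Gamma$ to the
finite group $\Cl(\fo_S)$.  If $I(M) = c\, \fo_S$, then $M/c$ lies in
$\GL_2(\fo_v)$ for all $v$ outside $S$, and so in $\GL_2(\fo_S)$.  The
kernel is therefore $\Gamma_0$.

\subsection{Conjugacy}
Suppose that the ramification points and their images together form a
single $S$-good set.  We may then take $\beta = \alpha$ in the proof of
Theorem 1, which gives $\sigma = \gamma$.  So the maps in Theorem 1 that
have this stronger property fall into finitely many conjugacy classes
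under $\Aut(\bP^1_{\fo_S})$, and hence under $\Gamma_0$.  This recovers
the corresponding case of \cite[Theorem 2]{Sil} (compare \cite{SW}).

\end{document}
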